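\documentclass[12pt,centertags,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=cyan,citecolor=blue,urlcolor=cyan]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\ddc}{\mathrm{dd^c}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ho}{\widehat{\omega}}

\title{Truncated potentials and\\ equidistribution towards Green currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

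\begin{abstract}
We give a short proof of Vergamini's theorems on exponential equidistribution towards Green currents against $\log$-H\"older-continuous test forms. One argument, which does not use super-potentials, covers both automorphisms of compact K\"ahler manifolds and generic endomorphisms of projective spaces. For endomorphisms it also gives a better rate under a weaker assumption.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The preimages of a typical point under the iterates of a rational map of degree at least $2$ become distributed according to the equilibrium measure \cite{B65,FLM83,L83}. In higher dimension, points are replaced by positive closed currents, and the limits of their normalized pull-backs are the \emph{Green currents}. Dinh and Sibony established this convergence in higher bidegree for generic endomorphisms of $\Pb^k$ \cite{DS09} and for automorphisms of compact K\"ahler manifolds \cite{DS10a,DS10b}, by means of their theory of super-potentials. For endomorphisms which are not generic, see \cite{A16,T11} and the recent work \cite{LYY26}.

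\smallskip

Bianchi and Dinh \cite{BD23,BD24} showed that $\log$-H\"older-continuous functions with bounded $\ddc$ are a natural class of observables in holomorphic dynamics. Vergamini \cite{V25} then proved that equidistribution is exponentially fast, in any bidegree, against test forms of this type. His proof studies the moduli of continuity of super-potentials. It relies on a Skoda-type estimate, obtained by deforming currents along a chain of structural lines. For endomorphisms it also needs the regularity of super-potentials of wedge products and the domination principle of \cite{DNV18}. The related results in \cite{BBR26,LV26} are also based on super-potentials and Skoda-type estimates.

Here we prove the two main theorems of \cite{V25} without any of these tools. The norms $\|\cdot\|_*$ and $\|\cdot\|_q$ in the statements are those of \cite{V25}, and are recalled in Section \ref{prels}.

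\medskip

Let $f$ be an automorphism of a compact K\"ahler manifold $(X,\omega)$ of dimension $k$, and let $d_s$ be the spectral radius of $f^*$ on $H^{s,s}(X,\R)$. Suppose that $f$ has \emph{simple action on cohomology}. This means that some $d_p$ exceeds all the other $d_s$, that it is a simple eigenvalue of $f^*$ on $H^{p,p}(X,\R)$, and that the remaining eigenvalues on this space have smaller modulus. Fix $\delta<d_p$ larger than $d_{p-1}$, $d_{p+1}$ and the moduli of these remaining eigenvalues. The Green current $T_+$ is a non-zero positive closed $(p,p)$-current with $f^*T_+=d_pT_+$, see \cite{DS05,DS10a}.

\begin{thm}[{\cite[Theorem 1.1]{V25}}]\label{thm-auto}
Let $f,d_p,\delta,T_+$ be as above and let $q>0$. Let $S$ be a difference of positive closed $(p,p)$-currents, and define $r\in\R$ by $d_p^{-n}(f^n)^*\{S\}\to r\{T_+\}$. Then, for all $n\ge0$ and all $(k-p,k-p)$-forms $\Phi$ with $\|\Phi\|_q<\infty$,
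$$\left|\left\langle d_p^{-n}(f^n)^*S-rT_+,\Phi\right\rangle\right|\le C\,\|S\|_*\|\Phi\|_q\left(\frac{\delta}{d_p}\right)^{\frac{nq}{q+1}},$$
where $C$ depends only on $f$, $\delta$ and $q$.
\end{thm}

Now let $f$ be an endomorphism of $\Pb^k$ of algebraic degree $d\ge2$, with Green $(1,1)$-current $T$. Each power $T^s$ is a positive closed current of mass $1$ with $f^*T^s=d^sT^s$. Let $m_n$ be the largest local multiplicity of $f^n$ at a point of $\Pb^k$. This sequence is submultiplicative, so we can set
$$m_\infty:=\lim_{n\to\infty}m_n^{1/n}=\inf_{n\ge1}m_n^{1/n}.$$
By \cite[Lemma 5.4.5]{DS09}, we have $m_\infty<d$ on a dense Zariski open set of endomorphisms of degree $d$.

\begin{thm}\label{thm-endo}
Let $f$ be an endomorphism of $\Pb^k$ of degree $d\ge2$ with $m_\infty<d$. Fix $m_\infty<\kappa<d$ and $q>0$. Then, for all $n\ge0$ and $0\le s\le k$, all positive closed $(s,s)$-currents $S$ of mass $1$ and all $(k-s,k-s)$-forms $\Phi$ with $\|\Phi\|_q<\infty$,
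$$\left|\left\langle d^{-sn}(f^n)^*S-T^s,\Phi\right\rangle\right|\le C\,\|\Phi\|_q\left(\frac{\kappa}{d}\right)^{\frac{nq}{q+1}},$$
where $C$ depends only on $f$, $\kappa$ and $q$.
\end{thm}

This contains \cite[Theorem 1.2]{V25}. There, ``generic'' means that $25k(4m_N)^{k+1}<d^N$ for some $N$, and $\kappa$ is the $N$-th root of the left hand side, which is larger than $m_\infty$.

\medskip\noindent\textbf{Main idea.}
A negative quasi-plurisubharmonic function $\varphi$ is the difference of the bounded function $\max(\varphi,-t)$ and of a non-negative function which is exponentially small in $L^1$ and whose $\ddc$ has bounded mass. Potentials of higher bidegree cannot be truncated in this way. However, they are given by a kernel containing a logarithm, and the logarithm can be truncated. This splits the potential into a part dominated by $t$ times a positive closed form, and two positive forms of mass $O(e^{-t})$ whose $\ddc$'s remain bounded (Proposition \ref{split}). The growth of the first part under iteration is read in cohomology. For the other two, it is enough to mollify the test form in charts. The dynamics then enters only through cohomology and through one inequality between the masses of a positive form and of its pull-back (Proposition \ref{criterion}).

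\smallskip

Several ingredients come from earlier work. The kernel is due to Gillet--Soul\'e and Bost--Gillet--Soul\'e \cite{GS90,BGS94}. Dinh and Sibony smoothed its logarithm in order to regularize currents \cite{DS04,DS10a}, and its mass near the pole is the key quantity in \cite{DNV18}. Closest in spirit is the work of Liu, Yang and You \cite{LYY26}, who treat algebraic cycles in $\Pb^k$ and $\cC^2$ test forms by estimating the mass of a positive potential, cutting the logarithm in Jensen's formula at a height $t$. The balance of scales which produces the exponent $q/(q+1)$ is the one in \cite{V25}.

Apart from the existence of the Green currents and the genericity statement above, the results that we quote are Lemmas \ref{pullback}, \ref{smoothing}, \ref{GS} and \ref{holder}. All four are classical and also underlie the proof in \cite{V25}.

\medskip\noindent\textbf{Outline of the paper.}
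Section \ref{prels} collects the background on currents and on the kernel. Section \ref{trunc} contains the splitting of potentials and a general criterion for equidistribution. We apply the criterion to automorphisms in Section \ref{auto} and to endomorphisms in Section \ref{endo}.

\medskip\noindent\textbf{Notations.}
Test forms are real, and $\ddc=\frac{i}{\pi}\partial\bar\partial$. As in \cite{DS09,DS10a}, positivity is meant in the strong sense, so it is preserved by wedge products. The inequality $|S_1|\le S_2$ says that both $S_2\pm S_1$ are positive. The mass of a positive $(s,s)$-current is $\|S\|:=\langle S,\omega^{k-s}\rangle$. The class of a closed current is $\{S\}$, and we fix a norm $|\cdot|$ on cohomology. On $\Pb^k$, $\omega$ is the Fubini--Study form with $\int\omega^k=1$. The constants implicit in $\lesssim$ may depend on $X,f,\delta,\kappa,q$, but not on $n$, on the currents and test forms, or on the parameters $t,\tau,\ep$.

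\section{Preliminaries on currents}\label{prels}

\subsection{Currents and test forms}

Let $\cD_s$ be the space of differences of positive closed $(s,s)$-currents on $X$, and $\cD_s^0$ the subspace of exact ones. For $S\in\cD_s$, the norm $\|S\|_*$ is the least value of $\|S^+\|+\|S^-\|$ over all decompositions $S=S^+-S^-$ into positive closed currents.

A continuous real $(l,l)$-form $\Psi$ satisfies $|\Psi|\lesssim\|\Psi\|_\infty\,\omega^l$. Hence
\begin{equation}\label{basic}
|\langle S,\Psi\rangle|\lesssim\|S\|_*\|\Psi\|_\infty\qquad\text{and}\qquad|\{S\}|\lesssim\|S\|_*\qquad\text{for }S\in\cD_s.
\end{equation}
Fix a linear map $h$ which assigns to each class $c\in H^{s,s}(X,\R)$ a smooth real closed representative. Then $|h(c)|\lesssim|c|\,\omega^s$, and so $\|h(c)\|_*\lesssim|c|$.

\begin{lm}[\cite{DS07}]\label{pullback}
Let $f$ be an automorphism of $X$ or a non-constant endomorphism of $X=\Pb^k$. The pull-back of smooth forms extends to a linear operator $f^*$ on $\cD_s$ which is compatible with cohomology. It preserves the cone of positive closed currents and is weakly continuous on this cone.
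\end{lm}

\begin{lm}[{\cite[Theorem 1.1]{DS04}}]\label{smoothing}
Every $S\in\cD_s$ is the weak limit of a sequence $S_j^+-S_j^-$, where the $S_j^\pm$ are smooth positive closed forms with $\|S_j^\pm\|\lesssim\|S\|_*$.
\end{lm}

If $S$ is exact, we can take the forms $S_j:=S_j^+-S_j^-$ exact as well. Indeed, it suffices to subtract $h(\{S_j\})$, which tends uniformly to $0$, and to add a small multiple of $\omega^s$ to both $S_j^\pm$.

\begin{defn}
Fix a finite atlas of $X$ and $q>0$. For a continuous form $\Phi$, let $M_q(\Phi)$ be the least $M\in[0,\infty]$ such that every coefficient $\phi$ of $\Phi$ satisfies
$$|\phi(x)-\phi(y)|\le M\big(1+\big|\log|x-y|\big|\big)^{-q}\qquad\text{for }0<|x-y|<1.$$
We set $\|\Phi\|_q:=\|\Phi\|_\infty+M_q(\Phi)+\|\ddc\Phi\|_*$. The last term is $+\infty$ if $\ddc\Phi$ is not a difference of positive closed currents.
\end{defn}

Suppose $\|\Phi\|_q\le1$ and let $\tau\ge1$. Decompose $\Phi$ by a partition of unity, and convolve each piece in its chart at a scale comparable to $e^{-\tau}$. The sum of the results is a smooth form $\Phi_\tau$ with
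\begin{equation}\label{mollify}
\|\Phi-\Phi_\tau\|_\infty\lesssim\tau^{-q}\qquad\text{and}\qquad\|\ddc\Phi_\tau\|_\infty\lesssim e^{2\tau}.
\end{equation}
We will need no better control of $\ddc\Phi_\tau$.

\subsection{The kernel}\label{kernel}

Let $\Pi:Y\to X\times X$ be the blow-up of the diagonal $\Delta$, and let $E:=\Pi^{-1}(\Delta)$. The manifold $Y$ is K\"ahler. Let $\pi_1,\pi_2$ be the projections of $X\times X$ and put $\Pi_i:=\pi_i\circ\Pi$. The maps $\Pi_i$ and their restrictions to $E$ are submersions. By the K\"unneth formula, $[\Delta]$ is cohomologous to a real $(k,k)$-form $\alpha$ which is a finite sum of forms $\pi_1^*a\wedge\pi_2^*b$, with $a,b$ smooth and closed. All these facts, as well as the next lemma, can be found in \cite[Section 2.1]{DS10a}.

\begin{lm}[{\cite[1.3.6]{GS90}}]\label{GS}
There is a smooth real closed $(k-1,k-1)$-form $\eta$ on $Y$ such that $[E]\wedge\eta$ is cohomologous to $\Pi^*\alpha$ and $\Pi_*([E]\wedge\eta)=[\Delta]$.
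\end{lm}

The content of this lemma is topological. The form $\Pi^*\alpha$ is exact outside $E$, so its class is the Gysin image of a class on $E$. Every class on the projective bundle $E\to\Delta$ extends to $Y$, and this gives $\eta$.

Let $\sigma$ be the canonical section of $\mathcal O(E)$. Choose a smooth Hermitian metric with $|\sigma|\le1$, and set $u:=\log|\sigma|$. Then $[E]=\beta+\ddc u$ with $\beta$ smooth. We fix a K\"ahler form $\ho\ge\beta$ on $Y$, so that $\ho+\ddc u\ge0$.

Near a point of $E$ there are coordinates $(y,z)$ in which $\Pi_i(y,z)=y$, $E=\{z_1=0\}$, and $u-\log|z_1|$ is smooth. The functions $\log|z_1|$ and $1/|z_1|$ are locally integrable in $z$ and do not depend on $y$. Therefore
\begin{equation}\label{fibre}
(\Pi_i)_*(u\,\Theta)\ \text{ and }\ (\Pi_i)_*(e^{-u}\Theta)\ \text{ are smooth for every smooth form $\Theta$ on $Y$.}
\end{equation}

By the $\ddc$-lemma, $\beta\wedge\eta=\Pi^*\alpha+\ddc\xi$ for a smooth real $(k-1,k-1)$-form $\xi$. Thus
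$$[E]\wedge\eta=\Pi^*\alpha+\ddc(\xi+u\eta).$$
Let $S$ be a smooth exact $(s,s)$-form on $X$. Multiply this identity by $\Pi_1^*S$ and apply $(\Pi_2)_*$. The left hand side becomes $(\pi_2)_*([\Delta]\wedge\pi_1^*S)=S$. The term containing $\alpha$ becomes a combination of the forms $(\int_Xa\wedge S)\,b$, which vanish because $S$ is exact. We obtain
\begin{equation}\label{potential}
S=\ddc\,(\Pi_2)_*\big((\xi+u\eta)\wedge\Pi_1^*S\big).
\end{equation}

\section{Truncated potentials}\label{trunc}

In this section we fix $1\le s\le k$.

\subsection{Splitting a potential}

\begin{prop}\label{split}
There is a constant $c>0$, depending only on $(X,\omega)$, with the following property. Let $S=S^+-S^-$ be exact, where $S^\pm$ are smooth positive closed $(s,s)$-forms of mass at most $1$. Then for every $t\ge1$ we can write
$$S=\ddc(U+V^+-V^-),$$
where $U,V^\pm$ are smooth real $(s-1,s-1)$-forms such that:
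\begin{enumerate}[label=(\roman*)]
\item $|U|\le t\,\Omega$ for a smooth positive closed form $\Omega$ with $\|\Omega\|\le c$;
\item $V^\pm\ge0$, $\|V^\pm\|\le c\,e^{-t}$ and $\|\ddc V^\pm\|_*\le c$.
\end{enumerate}
\end{prop}

\begin{proof}
We replace $\max(u,-t)$ by the smooth function
$$u_t:=\tfrac12\log\big(e^{2u}+e^{-2t}\big).$$
It satisfies
\begin{equation}\label{ut}
|u_t|\le t,\qquad 0\le u_t-u\le e^{-t}e^{-u},\qquad \ho+\ddc u_t\ge0.
\end{equation}
The first inequality holds because $u\le0$ and $t\ge1$. The second is $\frac12\log(1+x^2)\le x$ for $x=e^{-t-u}$. For the third, let $\psi$ be a local potential of $\ho$. Then $u+\psi$ and $\psi-t$ are plurisubharmonic, and hence so is $u_t+\psi=\frac12\log(e^{2(u+\psi)}+e^{2(\psi-t)})$.

Fix $c_0$ such that $|\xi|\le c_0\,\ho^{k-1}$ and $|\eta|\le c_0\,\ho^{k-1}$, and set
$$\Xi:=c_0\,\ho^{k-1}\wedge\Pi_1^*(S^++S^-).$$
This form is smooth, positive and closed, and $|\{\Xi\}|\lesssim1$ by \eqref{basic}. We have $|\xi\wedge\Pi_1^*S|\le\Xi$ and $|\eta\wedge\Pi_1^*S|\le\Xi$. So the two forms
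$$\Xi^+:=\Xi-\eta\wedge\Pi_1^*S\qquad\text{and}\qquad\Xi^-:=\Xi$$
are closed, cohomologous to $\Xi$, and satisfy $0\le\Xi^\pm\le2\Xi$. Define
$$U:=(\Pi_2)_*\big((\xi+u_t\eta)\wedge\Pi_1^*S\big),\qquad V^\pm:=(\Pi_2)_*\big((u_t-u)\,\Xi^\pm\big).$$
These forms are smooth by \eqref{fibre}, and $U+V^+-V^-$ is the potential in \eqref{potential}.

\smallskip

(i) The first inequality in \eqref{ut} gives $|U|\le(1+t)(\Pi_2)_*\Xi$. We take $\Omega:=2(\Pi_2)_*\Xi$. Its mass depends only on $\{\Xi\}$, so it is bounded.

\smallskip

(ii) By the second inequality in \eqref{ut}, the forms $V^\pm$ are positive and
$$\|V^\pm\|\le2e^{-t}\int_Ye^{-u}\,\Xi\wedge\Pi_2^*\omega^{k-s+1}=2c_0e^{-t}\Big\langle S^++S^-,\ (\Pi_1)_*\big(e^{-u}\,\ho^{k-1}\wedge\Pi_2^*\omega^{k-s+1}\big)\Big\rangle.$$
The last test form is fixed, and smooth by \eqref{fibre}. Hence $\|V^\pm\|\lesssim e^{-t}$. Finally,
$$\ddc V^\pm=(\Pi_2)_*\big((\ho+\ddc u_t)\wedge\Xi^\pm\big)-(\Pi_2)_*\big((\ho+\ddc u)\wedge\Xi^\pm\big).$$
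Both currents on the right are positive and closed, and both have the class of $(\Pi_2)_*(\ho\wedge\Xi)$. So their masses are bounded.
\end{proof}

\subsection{A criterion for equidistribution}

Let $\cV_s$ be the set of smooth positive $(s-1,s-1)$-forms $V$ with $\|V\|\le1$ and $\|\ddc V\|_*\le1$.

\begin{prop}\label{criterion}
Let $f$ be as in Lemma \ref{pullback}. Let $\kappa\ge1$, $\delta\ge1$ and $D>\kappa\delta$ be constants such that:
\begin{enumerate}[label=(\alph*)]
\item the norm of $(f^n)^*$ is $O(D^n)$ on $H^{s,s}(X,\R)$ and $O(\delta^n)$ on $H^{s-1,s-1}(X,\R)$;
\item $\|f^*V\|\lesssim\|V\|^{1/\kappa}$ for all $V\in\cV_s$.
\end{enumerate}
Then, for all $n\ge0$, all $S\in\cD_s^0$ and all $(k-s,k-s)$-forms $\Phi$ with $\|\Phi\|_q<\infty$,
$$\big|\big\langle D^{-n}(f^n)^*S,\Phi\big\rangle\big|\lesssim\|S\|_*\|\Phi\|_q\left(\frac{\kappa\delta}{D}\right)^{\frac{nq}{q+1}}.$$
\end{prop}

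\begin{proof}
The mass of a positive closed current depends only on its class. So (a) gives
\begin{equation}\label{growth}
\|(f^n)^*R\|_*\lesssim D^n\|R\|_*\qquad\text{for }R\in\cD_s.
\end{equation}
By (b) and \eqref{growth}, there is $A\ge1$ such that $A^{-1}f^*$ maps $\cV_s$ into itself and satisfies $\|A^{-1}f^*V\|\le\|V\|^{1/\kappa}$ on this set. Iterating, we get
\begin{equation}\label{iterate}
\|(f^n)^*V\|\le A^n\|V\|^{1/\kappa^n}\qquad\text{for }V\in\cV_s.
\end{equation}

Assume $\|\Phi\|_q\le1$, and write $\ddc\Phi=R^+-R^-$ with $R^\pm$ positive closed of mass at most $1$. It is enough to treat $S$ as in Proposition \ref{split}. Indeed, the general case follows by applying Lemma \ref{smoothing} with exact approximations and passing to a subsequence along which the $S_j^\pm$ converge. The pull-backs then converge by Lemma \ref{pullback}, also against the continuous form $\Phi$ since they are positive.

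Let $t,\tau\ge1$. Take $U,\Omega,V^\pm$ from Proposition \ref{split} and $\Phi_\tau$ from \eqref{mollify}, and put $V:=V^+-V^-$. Integration by parts gives
$$\langle(f^n)^*S,\Phi\rangle=\langle\ddc\Phi,(f^n)^*U\rangle+\langle(f^n)^*\ddc V,\Phi-\Phi_\tau\rangle+\langle(f^n)^*V,\ddc\Phi_\tau\rangle.$$
We bound the three terms in turn.
\begin{itemize}
\item The modulus of the first is at most $t\,\langle R^++R^-,(f^n)^*\Omega\rangle$. This pairing is cohomological, so by (a) the term is $O(t\delta^n)$.
\item The second is $O(D^n\tau^{-q})$, by \eqref{basic}, \eqref{mollify} and \eqref{growth}, since $\|\ddc V\|_*\le2c$.
\item The forms $V^\pm/c$ belong to $\cV_s$ and have mass at most $e^{-t}$. By \eqref{mollify} and \eqref{iterate}, the third term is $O(e^{2\tau}A^ne^{-t/\kappa^n})$.
\end{itemize}
Now choose
$$\tau:=\left(\frac{D}{\kappa\delta}\right)^{\frac{n}{q+1}}\qquad\text{and}\qquad t:=\kappa^n(3\tau+n\log A).$$
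The third term becomes $O(e^{-\tau})$. Since $n\lesssim\tau$, we have $t\lesssim\kappa^n\tau$. Therefore
$$\big|\big\langle D^{-n}(f^n)^*S,\Phi\big\rangle\big|\lesssim\tau\left(\frac{\kappa\delta}{D}\right)^n+\tau^{-q}+e^{-\tau}\lesssim\tau^{-q},$$
which is the required bound.
\end{proof}

\section{Automorphisms of compact K\"ahler manifolds}\label{auto}

For an automorphism, condition (b) is immediate. It only remains to pass from exact currents to arbitrary ones. We do this with a telescoping sum, as in \cite[Proposition 4.2.2]{DS10a}.

\begin{proof}[Proof of Theorem \ref{thm-auto}]
Assume $\|S\|_*\le1$ and $\|\Phi\|_q\le1$. We apply Proposition \ref{criterion} with $s=p$, $D=d_p$ and $\kappa=1$. Condition (a) holds because $d_p$ is a simple dominant eigenvalue and $\delta>d_{p-1}\ge1$. Condition (b) holds because $f_*\omega^{k-p+1}$ is smooth, so that $\|f^*V\|=\langle V,f_*\omega^{k-p+1}\rangle\lesssim\|V\|$. Hence
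\begin{equation}\label{exact}
|\langle(f^n)^*R,\Phi\rangle|\lesssim\rho^n\|R\|_*\quad\text{for }R\in\cD_p^0,\qquad\text{where }\rho:=d_p\left(\frac{\delta}{d_p}\right)^{\frac q{q+1}}>\delta.
\end{equation}

We have an invariant decomposition $H^{p,p}(X,\R)=\R\{T_+\}\oplus H'$, where the spectral radius of $f^*$ on $H'$ is less than $\delta$. The component of $\{S\}$ along the first summand is $r\{T_+\}$. So $S':=S-rT_+$ satisfies $\|S'\|_*\lesssim1$ and $\{S'\}\in H'$. The smooth forms $h_j:=h\big((f^j)^*\{S'\}\big)$ then satisfy $\|h_j\|_*\lesssim\delta^j$. Write
$$(f^n)^*S'=(f^n)^*(S'-h_0)+\sum_{j=1}^n(f^{n-j})^*(f^*h_{j-1}-h_j)+h_n.$$
The currents $S'-h_0$ and $f^*h_{j-1}-h_j$ are exact, with $*$-norms $O(1)$ and $O(\delta^j)$ respectively. Applying \eqref{exact} to them and \eqref{basic} to $h_n$, we get
$$|\langle(f^n)^*S',\Phi\rangle|\lesssim\sum_{j=0}^n\rho^{n-j}\delta^j+\delta^n\lesssim\rho^n.$$
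Since $(f^n)^*S'=(f^n)^*S-d_p^n\,rT_+$, dividing by $d_p^n$ gives the theorem.
\end{proof}

\section{Endomorphisms of $\Pb^k$}\label{endo}

Let $f$ be an endomorphism of $\Pb^k$ of degree $d\ge2$ whose local multiplicities are at most $m$. Now $f_*\omega$ is singular along the critical values, and condition (b) requires an argument. We use the following consequence of the \L ojasiewicz inequality for the fibres of $f$. It concerns only bidegree $(1,1)$.

\begin{lm}[{\cite[Lemma 5.4.8]{DS09}}]\label{holder}
We have $f_*\omega=d^{k-1}\omega+\ddc v$, where $v$ is H\"older-continuous with exponent $1/m$.
\end{lm}

This fact is also the starting point of the estimates in \cite[Section 5]{V25}. Because the forms in $\cV_s$ are positive, we can exploit it by a single integration by parts; compare \cite[(2.10)]{LYY26}.

\begin{lm}\label{mass}
For $1\le s\le k$ and $V\in\cV_s$ we have $\|f^*V\|\lesssim\|V\|^{1/(2km+1)}$.
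\end{lm}

\begin{proof}
Let $0<\ep\le1$. Let $v_\ep$ be the average of $v\circ g$ over $g$ in the unitary group $\mathrm U(k+1)$, with respect to a standard mollifier supported within distance $\ep$ of the identity. The action is transitive, so $v_\ep$ is smooth, with $\|v_\ep\|_{\cC^2}\lesssim\ep^{-2}$ and $\|v-v_\ep\|_\infty\lesssim\ep^{1/m}$. The action preserves $\omega$, so $\theta:=d^{k-1}\omega+\ddc v_\ep$ is an average of the positive currents $g^*f_*\omega$. Thus $0\le\theta\lesssim\ep^{-2}\omega$.

Outside the preimage of the critical values, the positive current $f^*f_*\omega$ is locally a sum of positive forms, one of which is $\omega$. Since $\omega$ has no mass on that preimage, we have on all of $\Pb^k$
\begin{equation}\label{dominate}
\omega\le f^*f_*\omega=f^*\theta+\ddc w,\qquad\text{where }w:=(v-v_\ep)\circ f.
\end{equation}
Put $j:=k-s+1$ and $\Theta:=\sum_{i=0}^{j-1}\omega^i\wedge(f^*\theta)^{j-1-i}$. This form is smooth, positive and closed, and its class does not depend on $\ep$. Moreover, $\omega^j-f^*\theta^j=(\omega-f^*\theta)\wedge\Theta$. Testing \eqref{dominate} against the smooth positive form $\Theta\wedge f^*V$ gives
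$$\|f^*V\|=\int\omega^j\wedge f^*V\le\int f^*(\theta^j\wedge V)+\int w\,\Theta\wedge f^*\ddc V.$$
The first term on the right equals $d^k\int\theta^j\wedge V$, so it is $O(\ep^{-2k}\|V\|)$. For the second, write $f^*\ddc V=R^+-R^-$ with $R^\pm$ positive closed of mass at most $d^s$. The term is then at most $\|w\|_\infty\langle R^++R^-,\Theta\rangle$. This pairing is cohomological, so the term is $O(\ep^{1/m})$. Hence
$$\|f^*V\|\lesssim\ep^{-2k}\|V\|+\ep^{1/m}.$$
For $V\ne0$, the choice $\ep:=\|V\|^{m/(2km+1)}$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-endo}]
For $s=0$ we have $S=T^0=1$, so assume $s\ge1$. Since $\kappa>m_\infty$, we can fix $N$ with $2km_N+1\le\kappa^N$. We apply Proposition \ref{criterion} to $f^N$, with $(d^{sN},d^{(s-1)N},\kappa^N)$ in place of $(D,\delta,\kappa)$. This is allowed because $\kappa<d$. Condition (a) holds since $f^*$ acts on $H^{l,l}(\Pb^k,\R)$ as multiplication by $d^l$. Condition (b) follows from Lemma \ref{mass} for $f^N$, because $\|V\|\le1$ on $\cV_s$.

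Write $n=aN+b$ with $0\le b<N$. The current $R:=d^{-sb}(f^b)^*S-T^s$ is a difference of two positive closed currents of mass $1$. So it is exact and $\|R\|_*\le2$. By the invariance of $T^s$,
$$\big|\big\langle d^{-sn}(f^n)^*S-T^s,\Phi\big\rangle\big|=\big|\big\langle d^{-saN}(f^{aN})^*R,\Phi\big\rangle\big|\lesssim\|\Phi\|_q\left(\frac\kappa d\right)^{\frac{aNq}{q+1}}\lesssim\|\Phi\|_q\left(\frac\kappa d\right)^{\frac{nq}{q+1}}.\qedhere$$
\end{proof}

\end{document}
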